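\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\title{Cubes and Parabolas:\\ Expanders with asymptotically largest\\ Laplacian spectral gap from $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the gap intervals around $1$ for the normalized Laplacian in the limit of large degree, and we show that all of them are realized by expanders of optimal order. For $a,b>0$ and large $d$, infinitely many connected graphs of smallest degree $d$ have no eigenvalue in $(1-b/\sqrt d,\,1+a/\sqrt d)$ if and only if $ab<1$. In this case the graphs can be chosen $d$-regular, with all nonzero eigenvalues within $O(1/\sqrt d)$ of $1$. In particular, a single family of graphs can come arbitrarily close, in ratio, to the Jost--Mulas--Zhang bound on the gap from $1$, while meeting the Alon--Boppana bound up to a factor independent of $d$. We also prove an inequality which shows that this factor must depend on the accuracy.
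\vspace{0.2cm}

\noindent{\bf Keywords:} Normalized Laplacian; Spectral gaps; Gap intervals; Expanders; Signed graphs; Hecke operators; Gauss sums
\end{abstract}

\section{Introduction}
How close to $1$, and how far from $1$, can the eigenvalues of a large graph be? For a finite simple graph $\Gamma$ on $N$ vertices, none of them isolated, consider the normalized Laplacian
\[
\Delta f(v)=f(v)-\frac1{\deg v}\sum_{w\sim v}f(w),
\]
with eigenvalues $0=\lambda_1\le\dots\le\lambda_N$. The two questions concern
\[
\rho:=\max_{i\ne1}|1-\lambda_i|\qquad\text{and}\qquad\varepsilon:=\min_i|1-\lambda_i|,
\]
the decay factors of the slowest nontrivial mode and of the fastest mode of the random walk.

The first quantity is the subject of the theory of expanders. By the Alon--Boppana theorem \cite{Nilli}, $d$-regular graphs satisfy $\rho\ge2\sqrt{d-1}/d-o(1)$ as $N\to\infty$. Ramanujan graphs \cite{LPS} and random regular graphs \cite{Friedman} show that this is sharp.

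The second quantity was studied by Jost, Mulas and Zhang \cite{JMZ}. They showed that $\varepsilon\le\frac12$ for connected graphs with $N\ge3$, with equality exactly for petal graphs and book graphs. For connected graphs of smallest degree $d\ge2$, they obtained
\begin{equation}\label{eq:JMZ}
\varepsilon\le\frac{\sqrt{d-1}}{d},
\end{equation}
and they pointed out the resemblance to the Alon--Boppana bound. For $d\ge3$, Guo and Zhang \cite{GZ} proved that equality holds only for incidence graphs of projective planes, so for finitely many graphs of each degree. When $d-1$ is a prime power, the cyclic covers of these graphs found by Mohar and Tayfeh-Rezaie \cite{MT} form an infinite family with $\varepsilon>(\sqrt{d-2}-1)/d$.

The known solutions of the two problems are of opposite kinds. The cyclic covers have $\rho\to1$. Large Ramanujan graphs and random regular graphs look like a tree around almost every vertex (see \cite{AGV}), and therefore have $\varepsilon\to0$. The same tension appears in the theory of gap sets of Koll\'ar and Sarnak \cite{KS}, whose graphs realizing the maximal gap $(\frac23,\frac43)$ in degree $3$ are not expanders. Gamburd asked whether cubic expanders can have a gap at $1$ at all. Mim \cite{Mim} recently showed that such expanders exist in every degree $d\ge3$. For large $d$, the gap established there has length $4/d$, and $\rho$ is close to $1$.

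In this paper we show that the two extremal problems can be solved together. For every $\eta>0$ there is a constant $C$ such that, for every large $d$, infinitely many $d$-regular graphs satisfy
\[
\frac{1-\eta}{\sqrt d}\le|1-\lambda_i|\le\frac{C}{\sqrt d}\qquad\text{for all }i\ne1.
\]
More generally, we find all gap intervals at the scale $1/\sqrt d$, symmetric or not, and we realize each of them with $\rho=O(1/\sqrt d)$. The cubes of the title produce \emph{signed} graphs with the required spectrum, and the parabolas remove the signs. The statements are in Section \ref{sec:main} and the proofs in Section \ref{sec:proof}.

\section{Main result}\label{sec:main}
All graphs are finite and simple. Following \cite{KS,JMZ}, we call an open interval a \emph{gap interval} for a class of connected graphs if infinitely many members of the class have no eigenvalue of $\Delta$ in it. For $a,b>0$ we let
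\[
I_d(a,b):=\Bigl(1-\frac b{\sqrt d},\ 1+\frac a{\sqrt d}\Bigr).
\]
For a $d$-regular graph, this corresponds to the interval $(-a\sqrt d,\,b\sqrt d)$ for the adjacency matrix.

\begin{theo}\label{thm:main}
Let $a,b>0$.
\begin{enumerate}
\item If $ab\ge1$ and $d>b^2$, then every graph of smallest degree at least $d$ has an eigenvalue in $I_d(a,b)$.
\item If $ab<1$, then there is a constant $C=C(a,b)$ such that, for every sufficiently large integer $d$, there are infinitely many connected $d$-regular graphs that have no eigenvalue in $I_d(a,b)$ and satisfy
\[
\rho\le\frac C{\sqrt d}.
\]
\end{enumerate}
\end{theo}

Thus, in the limit of large degree, the maximal gap intervals around $1$ are parametrized by the hyperbola $ab=1$. The answer is the same for graphs of smallest degree $d$, for $d$-regular graphs, and for $d$-regular expanders of optimal order. No arithmetic condition on $d$ is needed. The choice $a=b=1-\eta$ gives the following

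\begin{theo}\label{thm:sym}
For every $\eta\in(0,1)$ there is a constant $C(\eta)$ such that, for every sufficiently large $d$, infinitely many connected $d$-regular graphs satisfy
\[
\frac{1-\eta}{\sqrt d}\le\varepsilon\le\rho\le\frac{C(\eta)}{\sqrt d}.
\]
\end{theo}

By \eqref{eq:JMZ}, the factor $1-\eta$ cannot be replaced by $1$, and by the Alon--Boppana theorem the order of $\rho$ cannot be improved. The next result shows that the constant has to depend on $\eta$.

\begin{theo}\label{thm:trade}
Every $d$-regular graph on $N$ vertices satisfies
\begin{equation}\label{eq:trade}
(d\rho^2-1)(1-d\varepsilon^2)\ge1-\frac1d-\frac{d^2}N.
\end{equation}
Conversely, if $d=(q+1)^2$ for a prime power $q$, then there are arbitrarily large $d$-regular graphs with $\varepsilon\ge(\sqrt d-1)/d$ for which the left-hand side is at most $2+O(d^{-1/4})$.
\end{theo}

\begin{rmk}
Inequality \eqref{eq:trade} forces $C(\eta)^2\ge1+1/(2\eta)$. Our proof gives a much larger constant, and we leave its optimal growth open. Theorem \ref{thm:main} is asymptotic in $d$, and does not identify the maximal gap intervals in an individual degree.
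\end{rmk}

\begin{rmk}
If a large $d$-regular graph contains a subgraph of bounded size and spectral radius $\theta$, then $d\rho\ge\theta-o(1)$. Hence the graphs in Theorem \ref{thm:sym} cannot be obtained by linking, in any pattern, projective planes of order close to $d$.
\end{rmk}

\begin{rmk}
The neighborhood graphs of Bauer and Jost \cite{BJ} have Laplacians $\Delta^{[\ell]}=I-(I-\Delta)^\ell$. By \eqref{eq:JMZ}, some eigenvalue of $\Delta^{[\ell]}$ lies within $d^{-\ell/2}$ of $1$. For the graphs in Theorem \ref{thm:sym}, the distance from $1$ of \emph{every} nonzero eigenvalue lies between $(1-\eta)^\ell d^{-\ell/2}$ and $C(\eta)^\ell d^{-\ell/2}$.
\end{rmk}

\section{Proof of the main result}\label{sec:proof}
The two obstructions come from trace computations, which we give in Section \ref{sec:upper}. The main work is the construction in Section \ref{sec:optimal}. The examples for Theorem \ref{thm:trade} are in Section \ref{sec:trade}. We write $I$ and $J$ for identity and all-ones matrices, $\|\cdot\|$ for the operator norm, and $[m]:=\{1,\dots,m\}$.

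\subsection{Upper bounds}\label{sec:upper}
\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
The numbers $\mu_i:=1-\lambda_i$ satisfy
\[
\sum_i\mu_i=0,\qquad\sum_i\mu_i^2=\sum_v\sum_{w\sim v}\frac1{\deg v\,\deg w}\le\frac Nd.
\]
Therefore
\[
\sum_i\Bigl(\mu_i+\frac a{\sqrt d}\Bigr)\Bigl(\mu_i-\frac b{\sqrt d}\Bigr)\le\frac{N(1-ab)}d\le0.
\]
The term with $\mu_1=1$ is positive, since $d>b^2$. So some term is negative, and the corresponding $\lambda_i$ lies in $I_d(a,b)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:trade}]
We now have $\sum_i\mu_i^2=N/d$. Every vertex starts at least $d(2d-1)$ closed walks of length $4$, so $\sum_i\mu_i^4\ge N(2d-1)/d^3$. The product $(\mu_i^2-\varepsilon^2)(\rho^2-\mu_i^2)$ is nonnegative for $i\ne1$ and at least $-1$ for $i=1$. Averaging over $i$ gives
\[
\frac{\varepsilon^2+\rho^2}d-\varepsilon^2\rho^2\ge\frac{2d-1}{d^3}-\frac1N.
\]
Multiplying by $d^2$ and subtracting $1$, we obtain \eqref{eq:trade}.
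\end{proof}

\subsection{Optimal families}\label{sec:optimal}
We say that a symmetric matrix \emph{has gap $(a,b)$} if it has no eigenvalue in $(-a,b)$, and we write $t\,(a,b)$ for $(ta,tb)$. If all row and column sums of a square matrix $B$ are equal, we let $\|B\|_0$ be its norm on the vectors with sum zero.

\begin{definition}[Fibred graph]
A \emph{fibred graph} with $m$ fibres of size $M$ is a symmetric matrix $A=(A_{uv})_{u,v\in[m]}$ with zero diagonal, in which each $M\times M$ block $A_{uv}$ is, up to sign, a $0/1$ matrix with all row and column sums equal. It is \emph{unsigned} if it has no negative entry. The \emph{degree} of a vertex is the number of nonzero entries in its row.
\end{definition}

The functions that have sum zero on each fibre form an invariant subspace, and we let $A^\circ$ be the restriction of $A$ to it. On the functions that are constant on each fibre, $A$ acts by the \emph{quotient matrix}, whose $(u,v)$ entry is the row sum of $A_{uv}$.

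\begin{definition}[Model]
An \emph{$(a,b)$-model} consists of constants $m,K$ and, for every sufficiently large real $d$, a family of fibred graphs $A$ with $m$ fibres. The fibre sizes in each family are unbounded and divisible by $18$, and:
\begin{enumerate}[(M1)]
\item all degrees are $(1+o(1))d$;
\item $\|A_{uv}\|_0\le K\sqrt d$ for all $u,v$;
\item $A^\circ$ has gap $\sqrt d\,(a,b)$.
\end{enumerate}
\end{definition}

Throughout Section \ref{sec:optimal}, $o(1)$ refers to $d\to\infty$ and is uniform in the fibre size. It is essential that $m$ does not depend on $d$. The construction has three steps.
\begin{enumerate}
\item In Section \ref{sec:cubes} we construct a model for every pair with $ab<1$.
\item In Section \ref{sec:parabolas} we make it unsigned.
\item In Section \ref{sec:quotient} we remove the large eigenvalues of the quotient matrix and make all degrees exactly $d$.
\end{enumerate}

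We use the following published results.
\begin{enumerate}[(F1)]
\item For fixed $r\ge3$ and every large even $M$, there is an $r$-regular graph on $M$ vertices whose adjacency matrix satisfies $\|A\|_0\le2\sqrt r$ \cite{Friedman,Bordenave}.

\item Fix $s>t\ge3$, and let the size of a uniformly random $(t,s)$-biregular bipartite graph tend to infinity. With probability tending to $1$, all nonzero singular values of its biadjacency matrix, apart from one copy of $\sqrt{st}$, lie in any fixed neighborhood of
\[
\bigl[\sqrt{s-1}-\sqrt{t-1},\ \sqrt{s-1}+\sqrt{t-1}\bigr],
\]
see \cite{BDH}. The number of $4$-cycles is asymptotically Poisson, so it is zero with probability bounded away from $0$; see \cite{DZ}.

\item Every fixed graph is an induced subgraph of the Paley graph on $\F_q$, for every sufficiently large prime power $q\equiv1\pmod4$ \cite{BT}.

\item Let $p_1,\dots,p_n\equiv1\pmod4$ be distinct primes. For every sufficiently large prime $\ell\equiv1\pmod{36p_1\cdots p_n}$, there are $(p_i+1)$-regular graphs on $\mathrm{PSL}_2(\F_\ell)$ whose adjacency matrices $T_i$ commute and satisfy $\|T_i\|_0\le2\sqrt{p_i}$. Moreover, with
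\[
T_i^{(0)}:=I,\qquad T_i^{(1)}:=T_i,\qquad T_i^{(2)}:=T_i^2-(p_i+1)I,
\]
the $3^n$ products $\prod_iT_i^{(e_i)}$ are $0/1$ matrices with pairwise disjoint supports.
\end{enumerate}

The graphs in (F4) are the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}. The statements involving several primes follow from unique factorization of integer quaternions, and they underlie the Ramanujan cubical complexes of \cite{JL,HLMRZ}. Indeed, in any order of the factors, $\prod_iT_i^{(e_i)}$ is the sum of the translations by the primitive quaternions $\equiv1\pmod2$ of norm $\prod_ip_i^{e_i}$, taken up to sign. These finitely many quaternions are pairwise non-proportional, and they remain so modulo every large $\ell$. Note that $|\mathrm{PSL}_2(\F_\ell)|=\ell(\ell^2-1)/2$ is divisible by $18$.

We also need the following observation.

\begin{lemma}\label{lem:cong}
Let $a,b,s>0$. If $A$ has gap $(a,b)$ and $W$ is a square matrix with $W^TW\ge sI$, then $W^TAW$ has gap $s\,(a,b)$.
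\end{lemma}
\begin{proof}
The hypothesis on $A$ means that $-a^{-1}I\le A^{-1}\le b^{-1}I$. Multiply by $W^{-1}$ on the left and by its transpose on the right, and use $0\le(W^TW)^{-1}\le s^{-1}I$.
\end{proof}

\subsubsection{Cubes: a signed model}\label{sec:cubes}
The goal of this step is the following

\begin{prop}\label{prop:signed}
If $a,b>0$ and $ab<1$, then there is an $(a,b)$-model in which all diagonal blocks vanish.
\end{prop}

For $h\ge1$, consider the space with basis $(e_x)_{x\in\{0,1\}^h}$, and set
\[
\gamma_ke_x:=(-1)^{x_1+\dots+x_{k-1}}e_{x^{(k)}}\qquad(k\in[h]),
\]
where $x^{(k)}$ is $x$ with its $k$-th coordinate changed. These are the Jordan--Wigner matrices. They are symmetric signed permutation matrices with disjoint supports, they anticommute, and $\gamma_k^2=I$. Hence, for commuting matrices $B_1,\dots,B_h$,
\begin{equation}\label{eq:clifford}
\Bigl(\sum_k\gamma_k\otimes B_k\Bigr)^2=I\otimes\sum_kB_k^2.
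\end{equation}
In particular $S_h:=\sum_k\gamma_k$, the signed cube of Huang \cite{Huang}, has $h$ nonzero entries in each row and satisfies $S_h^2=hI$.

We first find a single signed graph with the required gap.

\begin{lemma}\label{lem:Y}
If $a,b>0$ and $ab<1$, then for some $e\ge1$ there is a symmetric $\{0,\pm1\}$ matrix $Y$ with zero diagonal and $e$ nonzero entries in each row that has gap $\sqrt e\,(a,b)$.
\end{lemma}
\begin{proof}
Choose a fraction $\tau=(2j+1)/n\in(0,1)$ with $a^2<\tau/(1-\tau)<b^{-2}$. Let $\Pi$ be the orthogonal projection of the functions on $\mathbb Z/n\mathbb Z$ onto the frequencies $-j,\dots,j$. Then
\[
\frac{\Pi-\tau I}{\sqrt{\tau(1-\tau)}}
\]
is a real symmetric circulant matrix with zero diagonal and rows of Euclidean norm $1$. Its eigenvalues are $-\sqrt{\tau/(1-\tau)}<-a$ and $\sqrt{(1-\tau)/\tau}>b$. Perturb its off-diagonal entries slightly to nonzero rationals, keeping it symmetric and circulant, and divide by a common multiple of the numerators. We obtain a matrix $Y_0$ with off-diagonal entries $\sigma_{uv}/h_{uv}$, where $\sigma_{uv}=\pm1$ and $h_{uv}$ is a positive integer. Its rows have a common norm $y$, and it has gap $y\,(a,b)$. Since $Y_0$ is circulant, $H:=\prod_{w\ne u}h_{uw}$ does not depend on $u$.

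Take one tensor factor for each two-element set $E=\{w,w'\}$ of indices, and write $h_E:=h_{ww'}$. Define a block matrix $Y$ by $Y_{uu}:=0$ and, for $u\ne v$,
\[
Y_{uv}:=\sigma_{uv}\bigotimes_E\begin{cases}S_{h_E}&\text{if }|E\cap\{u,v\}|=1,\\ I&\text{otherwise.}\end{cases}
\]
This is a symmetric $\{0,\pm1\}$ matrix. Each row of $Y_{uv}$ has $\prod_{w\ne u,v}h_{uw}h_{vw}=H^2/h_{uv}^2$ nonzero entries, so each row of $Y$ has $e:=H^2y^2$ of them.

Let $O_u$ be the tensor product with factor $S_{h_E}/\sqrt{h_E}$ if $u\in E$, and $I$ otherwise. It is symmetric and orthogonal, and $Y_{uv}=H(Y_0)_{uv}\,O_uO_v$. Thus $Y$ is orthogonally similar to $HY_0\otimes I$, which has gap $\sqrt e\,(a,b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signed}]
Choose $a'>a$ and $b'>b$ with $a'b'<1$. Let $Y$, of size $r\times r$, and $e$ be given by Lemma \ref{lem:Y} for $(a',b')$. From now on $Y_{uv}$, for $u,v\in[r]$, denotes an entry of $Y$. For a positive integer $L$, put
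\[
n:=L^2,\quad h:=\binom n2+L,\quad\kappa:=\binom n2+Ln,\quad\kappa':=\frac{Ln^2}{2L+1}-8n.
\]
As $L\to\infty$, both $\kappa$ and $\kappa'$ are asymptotic to $n^2/2$. Fix $L$ such that $\kappa'a'>\kappa a$ and $\kappa'b'>\kappa b$.

Given a large $d$, define $x>0$ by $d=e\kappa^2x^4$. Take the first $rn$ primes above $x$ that are $\equiv1\pmod4$. By the prime number theorem for arithmetic progressions, they are all $(1+o(1))x$. Apply (F4) to them, and index the resulting $M\times M$ matrices as $T_{u,i}$, with $u\in[r]$ and $i\in[n]$. As $\ell$ varies, $M$ is unbounded.

For each $u$, let $B_{u,1},\dots,B_{u,h}$ be the list consisting of
\[
T_{u,i}T_{u,j}\quad(i<j)\qquad\text{and}\qquad L\text{ copies of }\ \sum_{i=1}^nT_{u,i}^{(2)}.
\]
These matrices are symmetric and commute. Their row sums add up to $(\kappa+o(1))x^2$, and $\|B_{u,k}\|_0=O(x)$. Let $\gamma_{u,k}$ act as $\gamma_k$ on the $u$-th factor of $(\R^{2^h})^{\otimes r}$, and set
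\[
Z_u:=\sum_{k=1}^h\gamma_{u,k}\otimes B_{u,k},\qquad F:=\bigl(Y_{uv}\,Z_uZ_v\bigr)_{u,v\in[r]}.
\]
For $u\ne v$, the signed permutation matrices $\gamma_{u,k}\gamma_{v,l}$ have disjoint supports, and $B_{u,k}B_{v,l}$ is a $0/1$ matrix by (F4). Since $Y_{uu}=0$, it follows that $F$ is a fibred graph with $r2^{hr}$ fibres and vanishing diagonal blocks. Each nonzero block has the form $\pm B_{u,k}B_{v,l}$. Hence (M1) and (M2) hold.

To prove (M3), take a joint eigenvector of $T_{u,1},\dots,T_{u,n}$ with sum zero and eigenvalues $t_1,\dots,t_n$. Put $y_i:=t_i^2/x\in[0,4+o(1)]$ and $s:=\sum_iy_i$. On this vector, $x^{-2}\sum_kB_{u,k}^2$ has the eigenvalue
\begin{align*}
\sum_{i<j}y_iy_j+L(s-n)^2+o(1)&\ge\frac{s^2}2-8n+L(s-n)^2-o(1)\\
&\ge\kappa'-o(1),
\end{align*}
because the minimum of $s^2/2+L(s-n)^2$ over $s\in\R$ is $Ln^2/(2L+1)$. By \eqref{eq:clifford}, we get $Z_u^2\ge(\kappa'-o(1))x^2I$ on the functions with sum zero on each fibre.

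Now $F=Z(Y\otimes I)Z$, where $Z:=\mathrm{diag}(Z_1,\dots,Z_r)$ is symmetric. By Lemma \ref{lem:cong}, $F^\circ$ has gap
\[
(\kappa'-o(1))x^2\sqrt e\,(a',b')=\Bigl(\frac{\kappa'}{\kappa}-o(1)\Bigr)\sqrt d\,(a',b').
\]
By the choice of $L$, this gives (M3).
\end{proof}

\begin{rmk}
The products $T_{u,i}T_{u,j}$ alone would give the right value at typical joint eigenvalues, but no gap, since all $t_i$ can be small at once. The $L$ additional terms contribute a negligible part of the degree, and they are large in these exceptional cases.
\end{rmk}

\subsubsection{Parabolas: removing the signs}\label{sec:parabolas}
The goal of this step is the following

\begin{prop}\label{prop:unsigned}
If $a,b>0$ and $ab<1$, then there is an unsigned $(a,b)$-model.
\end{prop}

The double cover of a signed graph does not help here, since half of its spectrum comes from the underlying unsigned graph. Instead, we realize the signs as values of quadratic Gauss sums. This is the sign that appears as the Maslov index in the Weil representation \cite{LV}. Only a small fraction of the spectrum is then left uncontrolled, and we move it out of the gap with the following graphs.

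\begin{lemma}\label{lem:G}
For every $t\ge3$ and every large multiple $M$ of $9$, there is a $t(9t-1)$-regular graph on $M$ vertices whose adjacency eigenvalues $\theta$ on the vectors with sum zero satisfy $t\le|\theta|\le15t$.
\end{lemma}
\begin{proof}
For $s=9t$, the interval in (F2) lies in $(2\sqrt t,4\sqrt t)$. So there is a $(t,9t)$-biregular bipartite graph without $4$-cycles whose $M\times(M/9)$ biadjacency matrix $X$ has all nontrivial singular values in $\{0\}\cup[2\sqrt t,4\sqrt t]$. Then $XX^T-tI$ is a $0/1$ matrix with zero diagonal and row sums $t(9t-1)$. On the vectors with sum zero, its eigenvalues lie in $\{-t\}\cup[3t,15t]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unsigned}]
Choose $a'>a$ and $b'>b$ with $a'b'<1$. Take the $(a',b')$-model of Proposition \ref{prop:signed}, with constants $m,K$, and let $F$ be a member with parameter $d_0$. Write $F_{uv}=\sigma_{uv}|F_{uv}|$, where $\sigma_{uv}=\sigma_{vu}=\pm1$ and absolute values are taken entrywise. With $c:=\max\{a',b',mK\}$, we have $\bigl\||F|^\circ\bigr\|\le c\sqrt{d_0}$.

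Let $p\ge37$ be a large prime, independent of $d_0$. Let $\chi$ be the quadratic character of $\F_{p^2}$, let $\Tr:\F_{p^2}\to\F_p$ be the trace, and let $\psi(z):=e^{2\pi iz/p}$. Every element of $\F_p^*$ is a square in $\F_{p^2}$. The Gauss sum $g:=\sum_s\psi(\Tr s^2)$ satisfies $g^2=\chi(-1)p^2$, so $g=\pm p$. By (F3), if $p$ is large in terms of $m$, there are distinct $t_1,\dots,t_m\in\F_{p^2}$ such that
\[
\chi(t_u-t_v)\,g=\sigma_{uv}\,p\qquad(u\ne v).
\]
For $u\ne v$, let $P_{uv}$ act on the functions on $\F_{p^2}\times\F_p$ by summation over a parabola:
\[
(P_{uv}f)(y,z):=\sum_{s\in\F_{p^2}}f\Bigl(y+s,\ z+\Tr\frac{s^2}{t_u-t_v}\Bigr).
\]
This is a $0/1$ matrix with row and column sums $p^2$, and $P_{vu}=P_{uv}^T$.

Let $G_1$ and $G_2$ be the adjacency matrices given by Lemma \ref{lem:G} for
\[
t=s_1:=\lceil2c\sqrt{d_0}\rceil\qquad\text{and}\qquad t=s_2:=\lceil2c\sqrt{d_0}/p\rceil.
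\]
They exist once we discard the members with small fibre size $M$. On $[m]\times\F_{p^2}\times\F_p\times[M]$, define a matrix $A$ whose $(u,v)$ part, for $u,v\in[m]$, is
\[
\begin{cases}
P_{uv}\otimes|F_{uv}|&\text{if }u\ne v,\\
I\otimes J\otimes G_1+(J-I)\otimes J\otimes G_2&\text{if }u=v.
\end{cases}
\]
Each $M\times M$ block of $A$ is $0$, $|F_{uv}|$, $G_1$ or $G_2$. So $A$ is an unsigned fibred graph with $mp^3$ fibres. Its degrees are
\[
(1+o(1))p^2d_0+p\,s_1(9s_1-1)+(p^2-1)p\,s_2(9s_2-1)=(1+o(1))d,
\]
where
\[
d:=(p^2+c_p)d_0,\qquad c_p:=36c^2\Bigl(p+\frac{p^2-1}p\Bigr)\le72c^2p.
\]
Thus (M1) and (M2) hold with the parameter $d$.

To prove (M3), we decompose $A^\circ$ according to the characters
\[
(y,z)\mapsto\psi(\Tr(\xi y)+\zeta z),\qquad\xi\in\F_{p^2},\ \zeta\in\F_p.
\]
There are three cases.

\begin{enumerate}[{Case} 1:]
\item $\zeta\ne0$.

The parts with $u=v$ act as zero. Completing the square and using $\chi(\zeta)=1$, we find that $P_{uv}$ acts as the scalar
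\[
\sum_s\psi\Bigl(\Tr\Bigl(\xi s+\frac{\zeta s^2}{t_u-t_v}\Bigr)\Bigr)
=\chi(t_u-t_v)\,g\,\omega_u\overline{\omega_v}
=p\,\sigma_{uv}\,\omega_u\overline{\omega_v},
\]
where $\omega_u:=\psi\bigl(-\Tr(\xi^2t_u/(4\zeta))\bigr)$. So this component of $A^\circ$ is unitarily similar to $pF^\circ$, which has gap $p\sqrt{d_0}\,(a',b')$.

\item $\zeta=0$ and $\xi\ne0$.

Now $P_{uv}$ acts as zero, and the component is the restriction of $I\otimes p(G_1-G_2)$. Its singular values are at least
\[
p(s_1-15s_2)=(2p-30+o(1))\,c\sqrt{d_0}\ge pc\sqrt{d_0}.
\]

\item $\zeta=0$ and $\xi=0$.

The component is the restriction of $p^2|F|+I\otimes\bigl(pG_1+p(p^2-1)G_2\bigr)$. Its singular values are at least
\[
p(p^2-1)s_2-p^2c\sqrt{d_0}-15ps_1=(p^2-30p-2+o(1))\,c\sqrt{d_0}\ge pc\sqrt{d_0}.
\]
\end{enumerate}
Since $c\ge a',b'$, we conclude that $A^\circ$ has gap
\[
p\sqrt{d_0}\,(a',b')=(1+c_p/p^2)^{-1/2}\sqrt d\,(a',b').
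\]
If $p$ was chosen large enough, this gives (M3).
\end{proof}

\subsubsection{The quotient matrix}\label{sec:quotient}
The graphs in an unsigned model need not be good expanders, because their quotient matrices may have several eigenvalues of order $d$. We first make the quotient matrix nearly constant. For this we multiply on both sides by the incidence matrix of a design, in the manner of the zig-zag product \cite{RVW}. We then correct the quotient matrix exactly by adding a sparse graph. The next lemma, a switching argument in the spirit of Sauer and Spencer \cite{SS}, keeps the graphs simple.

In a graph on $[m]\times[M]$, we call the sets $[m]\times\{\omega\}$ the \emph{layers}.

\begin{lemma}\label{lem:place}
Consider a graph on $[m]\times[M]$, where $M$ is sufficiently large in terms of $m$ and the largest degree. Then the vertices can be permuted within each fibre so that no edge lies inside a layer and any two layers are joined by at most one edge.
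\end{lemma}
\begin{proof}
Contracting the layers gives a multigraph. Choose the permutations so as to minimize its number of loops and, subject to this, its number of pairs of parallel edges. Let $x$ be a vertex, lying in the layer $\Lambda$. Since $M$ is large, some layer $\Lambda'$ has distance at least $3$ from $\Lambda$ in the multigraph. Consider exchanging $x$ with the vertex $x'\in\Lambda'$ of the same fibre.

After the exchange, no edge at $x$ or $x'$ is a loop, and the other edges are unchanged. By minimality, $x$ was not on a loop. Since $x$ was arbitrary, there are no loops.

Hence, after the exchange, the edges at $x$ join $\Lambda'$ to former neighbors of $\Lambda$, and the edges at $x'$ join $\Lambda$ to former neighbors of $\Lambda'$. By the choice of $\Lambda'$, an edge at $x$ can then be parallel only to another edge at $x$, and only if it was so before. The same holds for $x'$. So no new parallel pair arises. If there were a parallel pair, we could destroy it by taking for $x$ a vertex that lies on exactly one of its two edges. This would contradict minimality.
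\end{proof}

Permutations within the fibres change neither the quotient matrix nor the spectrum of $A^\circ$. We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Choose $a'>a$ and $b'>b$ with $a'b'<1$, and take an unsigned $(a',b')$-model with constants $m,K$. Let $q\ge5$ be a prime with $q\equiv-1\pmod m$, and put
\[
\nu:=(q+1)(q^2+1),\qquad k:=q^2+q+1,\qquad\beta:=(q^2/k)^4\sqrt{1-q^{-4}}.
\]
Since $\beta\to1$ as $q\to\infty$, we may fix $q$ so large that
\begin{equation}\label{eq:q}
\beta a'-6/\sqrt q\ge a,\qquad\beta b'-6/\sqrt q\ge b.
\end{equation}
Note that $m$ divides $\nu$ and that $q^3<\nu<2q^3$. Let $W$ be the $\nu\times\nu$ point--plane incidence matrix of the three-dimensional projective space over $\F_q$. Its row and column sums are $k$, and $W^TW=q^2I+(q+1)J$. Consequently
\begin{equation}\label{eq:W}
\frac Wk=\frac J\nu+E,\qquad EJ=JE=0,\qquad\|E\|=\frac qk<\frac1q.
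\end{equation}

Let $d$ be a large integer, and put $d_0:=(1-q^{-4})d/k^8$. Let $A_0$ be the disjoint union of $\nu/m$ copies of a member of the model with parameter $d_0$ and sufficiently large fibre size $M$. It has $\nu$ fibres.

\medskip\noindent\emph{Mixing the fibres.}
For $j=0,1,2,3$, rearrange $A_j$ by Lemma \ref{lem:place}, and then set
\[
A_{j+1}:=(W^T\otimes I)\,A_j\,(W\otimes I).
\]
An entry of $A_{j+1}$ between the layers $\omega$ and $\omega'$ counts some of the edges of $A_j$ between these layers. So it is $0$ or $1$, and it is $0$ if $\omega=\omega'$. Each block of $A_{j+1}$ is a sum of blocks of $A_j$. Thus $A_{j+1}$ is again an unsigned fibred graph. We have
\begin{equation}\label{eq:norm}
\|A_4^\circ\|\le k^8mK\sqrt{d_0}\le k^4mK\sqrt d,
\end{equation}
and by Lemma \ref{lem:cong},
\begin{equation}\label{eq:gap}
A_4^\circ\text{ has gap }q^8\sqrt{d_0}\,(a',b')=\beta\sqrt d\,(a',b').
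\end{equation}

The quotient matrices of $A_0$ and $A_4$ are related by $Q_4=(W^T)^4Q_0W^4$. The matrix $Q_0/d_0$ is symmetric and nonnegative, with row sums $1+o(1)$. So it has norm $1+o(1)$, and $(Q_0/d_0)J=J+o(1)$. By \eqref{eq:W},
\[
\frac{Q_4}{k^8d_0}=\frac J\nu+(E^T)^4\,\frac{Q_0}{d_0}\,E^4+o(1).
\]
Therefore, for all $u,v\in[\nu]$,
\begin{equation}\label{eq:Q}
\Bigl|\frac{(Q_4)_{uv}}d-\frac{1-q^{-4}}\nu\Bigr|\le q^{-8}+o(1).
\end{equation}

\medskip\noindent\emph{Correcting the quotient matrix.}
Let $z$ be the integer with $z\equiv d\pmod\nu$ and $b\sqrt d\le z<b\sqrt d+\nu$. Our target is the integer matrix
\[
Q:=\frac{d-z}\nu\,J+zI,
\]
whose eigenvalues are $d$, once, and $z$. Put $r_{uv}:=Q_{uv}-(Q_4)_{uv}$. By \eqref{eq:Q}, we have $|r_{uv}/d-q^{-4}/\nu|\le q^{-8}+o(1)$. Since $q^3<\nu<2q^3$ and $q\ge5$, it follows for large $d$ that
\[
3\le q^{-8}d\le r_{uv}\le2q^{-7}d.
\]
Using (F1), let $R_{uv}=R_{vu}$ be the adjacency matrix of an $r_{uv}$-regular graph on $M$ vertices with $\|R_{uv}\|_0\le2\sqrt{r_{uv}}$. These blocks form an unsigned fibred graph $R$ with quotient matrix $Q-Q_4$, and
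\begin{equation}\label{eq:R}
\|R^\circ\|\le2\nu\sqrt{2q^{-7}d}\le6\sqrt{d/q}.
\end{equation}
Apply Lemma \ref{lem:place} to the disjoint union of $A_4$ and $R$, which has $2\nu$ fibres. After this rearrangement, no two layers are joined both by an edge of $A_4$ and by an edge of $R$, and neither graph has an edge inside a layer. Hence
\[
A:=A_4+R
\]
is the adjacency matrix of a simple graph on $\nu M$ vertices. Its quotient matrix is $Q$, so it is $d$-regular.

\medskip\noindent\emph{The spectrum.}
Apart from one copy of $d$, the eigenvalues of $A$ are $z$ and those of $A_4^\circ+R^\circ$. We have $z\ge b\sqrt d$. By \eqref{eq:q}, \eqref{eq:gap}, \eqref{eq:R} and Weyl's inequality, $A_4^\circ+R^\circ$ has gap $\sqrt d\,(a,b)$. Thus the Laplacian $I-A/d$ has no eigenvalue in $I_d(a,b)$.

By \eqref{eq:norm} and \eqref{eq:R}, for large $d$ we have $\rho\le C/\sqrt d$ with
\[
C:=\max\{k^4mK+6,\ b+1\}.
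\]
This constant depends only on $a$ and $b$. For $d>C^2$ we get $\rho<1$, so the graph is connected. Since $M$ can be taken arbitrarily large for each fixed $d$, there are infinitely many such graphs.
\end{proof}

\subsection{The trade-off between the two gaps}\label{sec:trade}
It remains to construct the examples in Theorem \ref{thm:trade}. They are zig-zag products \cite{RVW} of an expander with a projective plane.

\begin{proof}[Proof of the second part of Theorem \ref{thm:trade}]
Let $\nu:=q^2+q+1$, and let $W$ be the incidence matrix of a projective plane of order $q$, so that $WW^T=qI+J$. By (F1), there is a $\nu$-regular graph on $[M]$, with $M$ arbitrarily large, whose adjacency matrix $H$ satisfies $\|H\|_0\le2\sqrt\nu$. Identify its oriented edges with $[\nu]\times[M]$, so that the layer $\omega$ consists of the edges leaving $\omega$. Let $S$ be the permutation matrix that reverses the orientation. As a graph, $S$ has no edge inside a layer and at most one edge between two layers. Hence
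\[
A:=(W^T\otimes I)\,S\,(W\otimes I)
\]
is the adjacency matrix of a simple graph, regular of degree $d=(q+1)^2$. Its singular values are at least $q$. Therefore
\[
\varepsilon\ge\frac qd=\frac{\sqrt d-1}d\qquad\text{and}\qquad0\le1-d\varepsilon^2\le\frac2q.
\]

Let $\Pi:=(J/\nu)\otimes I$. We have $W=(WW^T)^{1/2}U$ for an orthogonal matrix $U$ that fixes the constants. So $A$ is similar, by an orthogonal matrix fixing the constants, to $DSD$, where
\[
D:=(q+1)\Pi+\sqrt q\,(I-\Pi).
\]
On the range of $\Pi$, the operator $\Pi S\Pi$ acts as $H/\nu$. Let $f$ be a unit vector with sum zero, and put $f_1:=\Pi f$ and $f_2:=f-f_1$. Then
\[
|\langle f,DSDf\rangle|\le\frac{2(q+1)^2}{\sqrt\nu}\|f_1\|^2+2(q+1)\sqrt q\,\|f_1\|\|f_2\|+q\|f_2\|^2\le q^{3/2}+O(q).
\]
Thus $d\rho\le q^{3/2}+O(q)$, which gives $d\rho^2\le q+O(\sqrt q)$. It follows that
\[
(d\rho^2-1)(1-d\varepsilon^2)\le2+O(q^{-1/2})=2+O(d^{-1/4}).\qedhere
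\]
\end{proof}

\end{document}
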